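\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\sw}{\mathrm s}
\newcommand{\jn}{\mathrm j}

\begin{document}
\title{Double-dimer laminations and Dyck tilings on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kenyon and Wilson inverted the incidence matrix of noncrossing pairings in a disk by counting cover-inclusive Dyck tilings. We extend their formula to every compact surface with boundary, orientable or not. Pairings become laminations, the incidence matrix becomes the expansion of trace functions in monomials, and each entry of its inverse is the number of cover-inclusive Dyck tilings of a given type that are ``taut''. The formula has no cancellation, and it gives an exponential bound on the entries whose base has the optimal order. It answers Kenyon's question of how to extract the coefficient of a lamination from the Kasteleyn determinant of a flat $\SL_2$ connection. For a bipartite graph on any compact surface, with nodes anywhere on the boundary, we obtain the probability of each double-dimer lamination from the coefficients of a single determinant.
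\end{abstract}

\section{Introduction}

A sequence of letters $U$ and $D$ can be drawn as a \textbf{path} of up steps and down steps, in which a factor $UD$ is a \textbf{peak}. Matching $U$'s with later $D$'s in the manner of parentheses joins some of the letters by noncrossing \textbf{chords}, and the unmatched letters read $D\cdots DU\cdots U$. The paths with no unmatched letter are the Dyck paths, and they encode the noncrossing pairings. We write $\mu\leftarrow\nu$ if $\mu$ arises from $\nu$ by exchanging the two letters of some of the chords of $\nu$. Let $a(\mu)$ count the pairs consisting of a $U$ and a later $D$ in $\mu$. Each exchange alters $a$ by an odd number.

If $\nu$ has the same endpoints as $\mu$ and lies weakly below it, the region between them is a skew Young diagram $\nu/\mu$ made of $a(\mu)-a(\nu)$ diamond-shaped boxes. A \textbf{Dyck tile} is a ribbon of boxes whose centers form a translate of a Dyck path; a single box is allowed. A tiling by Dyck tiles is \textbf{cover-inclusive} if, whenever a tile $T$ lies above a tile $T'$ in some column, every column met by $T$ is also met by $T'$. Let $d(\nu/\mu)$ be the number of such tilings, or $0$ if $\nu$ is not weakly below $\mu$. By a \textbf{tiling below $\mu$} we mean a lower path $\nu$ together with a cover-inclusive Dyck tiling of $\nu/\mu$.

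With the signs moved from the inverse into the matrix, the theorem of Kenyon and Wilson \cite[Theorem~1.5]{KW} says that for Dyck paths of a given length
\begin{equation}\label{eq:KW}
M_{\mu,\nu}=(-1)^{a(\nu)-a(\mu)}\,1_{\mu\leftarrow\nu}
\qquad\text{has inverse}\qquad
M^{-1}_{\lambda,\mu}=d(\lambda/\mu).
\end{equation}
It expresses the pairing probabilities of the double-dimer model in a disk in terms of determinants. Shigechi and Zinn-Justin \cite{SZ} treat arbitrary paths and relate the tilings to Kazhdan--Lusztig polynomials. There are versions with weighted tiles \cite{KKP} and with other kinds of paths \cite{JK}, and the tilings have been applied to groves on an annulus with one inner node \cite{KWtrees}.

On a general surface the loops and chains of a double-dimer configuration form a lamination. The trace functions of laminations are linearly independent \cite{FG}, so a determinant twisted by a flat connection determines the lamination probabilities in principle \cite{Kloops}. Kenyon \cite[Problem~6]{Kproblems} asked how to extract them, and showed how to do so for the annulus and the pair of pants.

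We prove the analogue of \eqref{eq:KW} for all surfaces with boundary (Theorem~\ref{thm:main}) and estimate the entries of the inverse (Theorem~\ref{thm:size}). We apply it to Kenyon's problem in \S\ref{sec:traces}, and to double dimers on arbitrary surfaces in \S\ref{sec:dimers}. The new difficulty is that chords can close up into contractible loops, which have negative weight. We shall see that all of the negative terms cancel, and we identify the tilings that remain.

\subsection{Diagrams and their values}

Let $\Sigma$ be a compact connected surface with nonempty boundary, and with a finite (possibly empty) set of \textbf{nodes} on the boundary. We present $\Sigma$ as a rectangle $R$ with $r$ \textbf{bands} attached to its top side, each along a left foot and a right foot. A band is untwisted if it joins the points of its two feet in opposite orders, like nested arches, and is \textbf{twisted} otherwise. Every boundary component meets the top side of $R$, so we may assume that the nodes lie there. The feet and the nodes are the \textbf{slots}, and we let $s$ be their number. The bottom side of $R$ is the \textbf{base}.

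A \textbf{diagram} is a finite collection of disjoint simple loops and arcs in $\Sigma$, with one end at each node, whose other ends lie on the base and are labeled $U$ or $D$. Isotopies fix the nodes and keep the labeled ends on the base. The labels spell a path, whose peaks we call the peaks of the diagram. A loop is \textbf{trivial} if it is contractible. An arc is trivial if both of its ends are on the base and closing it up along the base gives a contractible loop. In either case the loop bounds a disk \cite{Epstein}. A diagram is \textbf{reduced} if it has no trivial component and no peak. A \textbf{lamination} is an isotopy class of reduced diagrams with no ends on the base.

To each band $e$ we assign a matrix of variables $g^e=(g^e_{ab})$, and to each node $i$ a vector of variables $(x^i_a)$, where $a,b\in\{U,D\}$. Let $\cO$ be the ring of integer polynomials in these variables, modulo the relations
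\[
\det g^e=1\quad\text{($e$ untwisted)},\qquad \det g^e=-1\quad\text{($e$ twisted)}.
\]
Let $J$ be the matrix with $J_{UD}=1$, $J_{DU}=-1$ and $J_{UU}=J_{DD}=0$.

Put a diagram $\Delta$ in general position, so that it runs through each band in parallel \textbf{strands} and has finitely many local maxima and minima inside $R$. A \textbf{state} labels each monotone piece of $\Delta\cap R$ by $U$ or $D$, in agreement with the labels on the base. Its weight is the product of
\begin{itemize}
\item $J_{ab}$ for each minimum and $J_{ba}$ for each maximum, with $a$ on the left and $b$ on the right;
\item $g^e_{ab}$ for each strand of band $e$, with $a$ at the left foot and $b$ at the right foot;
\item $x^i_a$ for each node $i$, with label $a$.
\end{itemize}
The \textbf{value} $\val\Delta\in\cO$ is the sum of the weights of all states.

Given a peak of $\Delta$, let $\Delta^\sw$ be the diagram obtained by \textbf{swapping} its two labels. Let $\Delta^\jn$ be obtained by \textbf{joining} its two ends just above the base.

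\begin{lemma}\label{lem:value}
The value is an isotopy invariant and is multiplicative over components. A trivial loop has value $-2$. A trivial arc has value $1$ if its ends read $DU$, value $-1$ if they read $UD$, and value $0$ otherwise. At any peak,
\begin{equation}\label{eq:exchange}
\val\Delta=\val{\Delta^\sw}+\val{\Delta^\jn}.
\end{equation}
\end{lemma}

\begin{proof}
A generic isotopy changes the combinatorial picture by two kinds of moves and their inverses. The first cancels a maximum against an adjacent minimum, and it preserves the value because $JJ^T=I$. The second pushes a maximum through a band, which replaces it by two strands and a minimum below the other foot. When the maximum enters at the left foot, the matrix $J^T$ is replaced by $gJ^Tg^T$ if the band is untwisted, and by $gJg^T$ if it is twisted. Both equal $J^T$, since $gJg^T=(\det g)J$. For the right foot, replace $g$ by $g^T$. The remaining assertions follow from the definition, once a trivial component has been drawn inside $R$ with a single maximum.
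\end{proof}

For orientable $\Sigma$ these are the classical limits of the relations in L\^e's stated skein algebra, and the reduced diagrams are his basis \cite{Le}.

\subsection{The incidence matrix of a surface}

A \textbf{word} $\mu$ is a path divided into blocks, one for each slot, with one letter at each node and the same number $n_e=n_e(\mu)\ge0$ of letters at the two feet of each band $e$. It is \textbf{standard} if no block contains a peak.

Draw $n_e$ strands through each band $e$, and continue the ends of the strands and the nodes straight down to the base, where they are labeled by $\mu$. Call this diagram $\Gamma_\mu$. Its value $m_\mu$ is a monomial, and every monomial which is linear in each node vector has this form. Joining the matched letters of $\mu$ by their chords turns $\Gamma_\mu$ into a second diagram $\Delta_\mu$. By definition of the value,
\begin{equation}\label{eq:expand}
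\val{\Delta_\nu}=\sum_{\mu\leftarrow\nu}(-1)^{a(\nu)-a(\mu)}\,m_\mu .
\end{equation}

The next lemma is a form of the basis theorems of \cite{FG,Le}. We include a proof, which also covers twisted bands.

\begin{lemma}\label{lem:basis}
The map $\nu\mapsto\Delta_\nu$ is a bijection from standard words to isotopy classes of reduced diagrams. As $\nu$ ranges over the standard words, the $m_\nu$ and the $\val{\Delta_\nu}$ form two $\Z$-bases of the part of $\cO$ which is linear in each node vector. The transition matrix is unitriangular when words are ordered by length and then by $a$.
\end{lemma}

\begin{proof}
On an untwisted band, standard words give each monomial not divisible by $g_{UU}g_{DD}$ exactly once. On a twisted band they give each monomial not divisible by $g_{UD}g_{DU}$ exactly once. In both cases these monomials are a basis modulo the determinant relation, so the standard $m_\nu$ form a basis.

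Up to terms of lower degree we have $g_{UU}g_{DD}=g_{UD}g_{DU}$, so up to such terms $m_\mu$ depends only on the numbers of $U$'s and $D$'s in each block. Sorting each block into the form $D\cdots DU\cdots U$ does not increase $a$. Hence for standard $\nu$, equation \eqref{eq:expand} writes $\val{\Delta_\nu}$ as $m_\nu$ plus a combination of earlier standard monomials. This proves the last two assertions, and shows that the standard $\Delta_\nu$ are pairwise nonisotopic.

If $\nu$ is standard, no chord has both ends on one foot. Each loop, and each arc with both ends on the base, then spells a nonempty reduced word in the free group $\pi_1(\Sigma)$ generated by the bands. So $\Delta_\nu$ is reduced. Conversely, draw a reduced diagram with as few strands as possible. Its part in $R$ contains no loop and no arc from the base to itself. It also contains no arc from a foot to itself, since an innermost one could be pushed through the band. So the diagram is $\Delta_\nu$ for a standard $\nu$.
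\end{proof}

We identify reduced diagrams with standard words, so that laminations are the standard Dyck words. The \textbf{incidence matrix} $M$ of $\Sigma$ is indexed by standard words and defined by
\[
\val{\Delta_\nu}=\sum_\mu M_{\mu,\nu}\,m_\mu .
\]
When $\Sigma$ is a disk, every word is standard, and by \eqref{eq:expand} the Dyck words index the matrix in \eqref{eq:KW}. When there is a band, $M$ is infinite.

\subsection{Taut tilings}

We say that a peak of $\mu$ \textbf{carries a box} in a tiling below $\mu$ if the box just under the peak is a tile by itself. The following lemma uses the column insertion of Kim, M\'esz\'aros, Panova, and Wilson \cite{KMPW}.

\begin{lemma}\label{lem:peel}
Fix a peak of $\mu=\alpha\,UD\,\beta$. The tilings below $\mu$ in which it carries a box correspond bijectively, by removing the box, to the tilings below $\alpha\,DU\,\beta$. In any other tiling, the lower path and all tiles meeting the column of the peak have a peak in that column. Deleting these peaks, which we call \textbf{contraction}, is a bijection from such tilings to the tilings below $\alpha\beta$.
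\end{lemma}

\begin{proof}
Adding or removing a one-box tile on top preserves cover-inclusiveness, which gives the first assertion.

Suppose the peak carries no box. If its column is empty, then the lower path passes through the peak. Otherwise the top box of the column has no upper left or upper right neighbor in the shape. In a Dyck tile with more than one box, each end box has such a neighbor in the tile. So the top box is not an end box, and its tile has a peak there. This tile occupies both upper neighbors of the next box in the column, and that box is not a tile by itself, by cover-inclusiveness. So its tile also has a peak. The same reasoning continues down to the lower path.

Conversely, given a tiling below $\alpha\beta$, insert $UD$ in both paths and in every tile meeting the column between $\alpha$ and $\beta$. This inverts contraction. Both operations preserve Dyck tiles and the inclusions among the sets of columns that they meet.
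\end{proof}

Consider a diagram $\Delta$ and a tiling below its path. To \textbf{peel} a peak, we remove its box and replace $\Delta$ by $\Delta^\sw$ if it carries a box, and otherwise we contract it and replace $\Delta$ by $\Delta^\jn$. A box removal leaves the lower path unchanged, and a contraction draws one of its chords. So if we start with $\Gamma_\mu$ and a tiling of $\nu/\mu$, and peel until no peak remains, then we end with $\Delta_\nu$.

At each step we choose the leftmost peak containing an end of a trivial arc if there is one, and the leftmost peak otherwise. The tiling is \textbf{taut} if, starting from $\Gamma_\mu$, every step obeys the first of the following rules that applies to it.
\begin{enumerate}
\item[(a)] If the peak contains an end of a trivial arc, then it must be contracted.
\item[(b)] If joining the peak would create a trivial arc reading $UU$ or $DD$, then the peak must carry a box.
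\item[(c)] If joining the peak would create a trivial arc reading $UD$, then the ends of that arc form a second peak, its \textbf{twin} (see Lemma~\ref{lem:step}). Both peaks must carry boxes, and we peel both.
\item[(d)] Otherwise there is no condition.
\end{enumerate}

Let $t(\nu)$ be the number of trivial loops of $\Delta_\nu$. We say that $\nu$ has \textbf{type} $\lambda$ if all trivial arcs of $\Delta_\nu$ read $DU$, and deleting the trivial components leaves a diagram isotopic to the reduced diagram $\Delta_\lambda$. The type of a tiling is the type of its lower path. Define
\[
N_{\lambda,\mu}=\big|\{\text{taut tilings below $\mu$ of type $\lambda$}\}\big| .
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
For every surface $\Sigma$ as above and every word $\mu$,
\begin{equation}\label{eq:main}
m_\mu=\sum_{\lambda\text{ standard}}N_{\lambda,\mu}\,\val{\Delta_\lambda}.
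\end{equation}
In particular $M^{-1}_{\lambda,\mu}=N_{\lambda,\mu}$ for standard $\lambda$ and $\mu$. Moreover,
\begin{equation}\label{eq:signed}
N_{\lambda,\mu}=\sum_{\nu\text{ of type }\lambda}(-2)^{t(\nu)}\,d(\nu/\mu),
\end{equation}
where $\nu$ ranges over words with the same block sizes as $\mu$.
\end{theorem}

In a disk every component met during peeling ends at a node, so every tiling is taut. Since a path above a Dyck path is a Dyck path, we recover \eqref{eq:KW}.

For example, let $\Sigma$ be an annulus without nodes, and let $\mu=UU|DD$. The core loop has value $z=g_{UD}-g_{DU}$, and we put $y=g_{DU}$. Of the seven tilings below $\mu$, four are taut, in agreement with $m_\mu=(z+y)^2$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
lower path $\nu$ & diagram $\Delta_\nu$ & value & tilings & taut tilings\\
\hline
$UU|DD$ & two core loops & $z^2$ & 1 & 1\\
$UD|UD$ & trivial loop & $-2$ & 1 & 0\\
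$UD|DU$ & trivial arc & $1$ & 1 & 0\\
$DU|UD$ & trivial arc & $1$ & 1 & 0\\
$DU|DU$ & core loop and arc & $zy$ & 2 & 2\\
$DD|UU$ & two arcs & $y^2$ & 1 & 1\\
\hline
\end{tabular}
\end{center}

Thurston \cite{Thurston} proved that products of arcs and loops expand positively once powers of loops are replaced by Chebyshev polynomials. For the laminations themselves such positivity fails in general \cite{Thurston}, so his theorem does not give the nonnegativity of \eqref{eq:signed}.

Call a diagram \textbf{admissible} if it has no trivial loop and all of its trivial arcs read $DU$. The cancellation in Theorem~\ref{thm:main} comes from the next lemma.

\begin{lemma}\label{lem:step}
Let $\Delta$ be admissible, with a peak chosen as above. In case (c), the ends of the new trivial arc are adjacent in $\Delta$. In every case, the diagrams which the rules allow after this step are admissible, and their values add up to $\val\Delta$.
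\end{lemma}

\begin{proof}
In case (a), let $\alpha$ be a trivial arc with an end in the peak. Since $\alpha$ reads $DU$, the other end in the peak belongs to a different arc $\beta$. Swapping gives $\alpha$ two equal labels, so $\val{\Delta^\sw}=0$, and $\val\Delta=\val{\Delta^\jn}$ by \eqref{eq:exchange}. The joined arc is trivial only if $\beta$ is trivial. In that event the peak consists of the right end of one of the two arcs and the left end of the other, so the joined arc reads $DU$. Thus $\Delta^\jn$ is admissible.

In the other cases no peak of $\Delta$ contains an end of a trivial arc. Hence swapping any of its peaks preserves admissibility. In case (b) we have $\val{\Delta^\jn}=0$, so $\val\Delta=\val{\Delta^\sw}$. In case (d) both terms of \eqref{eq:exchange} are allowed. If joining closes an arc into a loop, then the loop is nontrivial because the arc was. If joining creates a trivial arc, then that arc reads $DU$. So $\Delta^\jn$ is admissible.

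In case (c), two nontrivial arcs $\alpha$ and $\beta$ are joined to make a trivial arc $\gamma$. Any arc of $\Delta$ with an end strictly between the ends of $\gamma$ lies in the disk cut off by $\gamma$, and so is trivial. In particular it is neither $\alpha$ nor $\beta$, and both of its ends are strictly between those of $\gamma$. If there were such arcs, the first of their ends would be labeled $D$, and would form a peak with the left end of $\gamma$. There is no such peak, so the ends of $\gamma$ are adjacent.

Let $\Delta^0$ be $\Delta$ without $\alpha$ and $\beta$, and let $\Delta^{\sw\sw}$ be $\Delta$ with both twins swapped. At the first peak, \eqref{eq:exchange} gives
\[
\val\Delta=\val{\Delta^\sw}-\val{\Delta^0}.
\]
The arcs $\alpha$ and $\beta$, together with the two base segments under the twins, form a contractible loop. So joining the second peak in $\Delta^\sw$ also creates a trivial arc. Its ends are the pair just swapped, which read $DU$. Therefore
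\[
\val{\Delta^\sw}=\val{\Delta^{\sw\sw}}+\val{\Delta^0},
\]
and $\val\Delta=\val{\Delta^{\sw\sw}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The diagram $\Gamma_\mu$ has no trivial component, so it is admissible. Apply Lemma~\ref{lem:step} repeatedly, until no diagram in the sum has a peak. This terminates, because each step shortens the path or decreases $a$. By Lemma~\ref{lem:peel}, the allowed sequences of steps are in bijection with the taut tilings below $\mu$. A taut tiling with lower path $\nu$ contributes $\val{\Delta_\nu}$. Since $\Delta_\nu$ is admissible, $\nu$ has a type $\lambda$, and $\val{\Delta_\nu}=\val{\Delta_\lambda}$. This proves \eqref{eq:main}.

If we ignore the rules and keep both terms of \eqref{eq:exchange} at every step, the same argument gives $m_\mu=\sum_\nu d(\nu/\mu)\val{\Delta_\nu}$. Here $\val{\Delta_\nu}=(-2)^{t(\nu)}\val{\Delta_\lambda}$ if $\nu$ has type $\lambda$. If $\nu$ has no type, then $\Delta_\nu$ has a trivial arc with equal labels, and its value is $0$. Comparing coefficients, which Lemma~\ref{lem:basis} permits, gives \eqref{eq:signed}.
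\end{proof}

The proof works for any order of peeling that gives priority to case (a). The set of taut tilings may depend on the order, and we have no order-free description of it, but the numbers $N_{\lambda,\mu}$ do not depend on the order.

There is also a $q$-analogue. Impose on diagrams the relation $\Delta=q\Delta^\sw+\Delta^\jn$, and change the values $-1$ and $-2$ in Lemma~\ref{lem:value} to $-q^{-1}$ and $-q-q^{-1}$. Up to normalization these are the relations of \cite{Le}. Each box removal now has weight $q$, and the only other change is in case (c), where
\[
\Delta=q^2\Delta^{\sw\sw}+(q-q^{-1})\Delta^0 .
\]
So the expansion of $\Gamma_\mu$ holds with weight $q$ per tile, provided that the second twin may also be contracted, at the cost of a factor $1-q^{-2}$. In the annulus example the empty diagram gets coefficient $q^2-1$. The complete cancellation is thus special to $q=\pm1$.

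\subsection{The size of the entries}

There are $n!$ tilings below $U^nD^n$ whose lower path is a Dyck path. This is a case of a conjecture of \cite{KW} that was proved by Kim \cite{Kim}. On a fixed surface, very few of them are taut.

\begin{theorem}\label{thm:size}
For every word $\mu$ of length $2n$,
\[
\sum_{\text{laminations }\lambda}N_{\lambda,\mu}\le(3s)^n .
\]
If there are $r\ge1$ bands and no nodes, so that $s=2r$, then for every multiple $n$ of $r$ there are laminations $\lambda$ and $\mu$ of length $2n$ with $N_{\lambda,\mu}\ge(s/22)^n$.
\end{theorem}

\begin{proof}
We evaluate \eqref{eq:main} at a real point where every term is nonnegative. Number the slots from left to right. In coordinates $(U,D)$, put $u_j=(s+1-j,\,1)$ and $v=(1,0)$. Give a node in slot $j$ the vector $u_j$, and give a band with feet in slots $i<j$ the matrix
\[
g=3\,u_i\otimes u_j\pm\tfrac13\,v\otimes v ,
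\]
whose determinant is $\pm1$.

We claim that $\val{\Delta_\nu}\ge1$ for every standard $\nu$. Suppose there are $L$ strands, and expand the value by choosing one of the two terms of $g$ on each strand. A chord joins distinct slots $i<j$, and $u_i^TJu_j=j-i\ge1$. So choosing the first term everywhere gives a number $W\ge3^L$.

Let $H$ be the graph on the strands in which two strands are adjacent when a chord joins them. Its degrees are at most $2$. Since $v^TJv=0$, choosing the second term on two adjacent strands gives $0$. Otherwise, since $v^TJu_j=1$, choosing it on a strand $p$ multiplies the contribution by a fixed number $w_p$ with $|w_p|\le1/9$. (We have $w_p=0$ if a chord joins $p$ to itself.) Thus
\[
\val{\Delta_\nu}=W\,F(H),\qquad\text{where}\qquad F(H)=\sum_{S\text{ independent in }H}\ \prod_{p\in S}w_p .
\]
We show by induction on induced subgraphs that $F(H)\ge\frac12F(H-p)>0$. If $H'$ is obtained by deleting $p$ and its neighbors, then $F(H)=F(H-p)+w_pF(H')$, and by induction $0<F(H')\le4F(H-p)$. This gives the inequality. So $F(H)\ge2^{-L}$, and the claim follows.

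A tiling whose type is a lamination exists only if $\mu$ has $n$ letters $U$. A node contributes at most $s^j$ to $m_\mu$, and a strand at most $3s^j$, where $j$ is the number of $U$'s that it carries. There are at most $n$ strands, so $m_\mu\le(3s)^n$. The upper bound now follows from \eqref{eq:main}.

For the lower bound let $n=kr$ and $\mu_1=U^rD^r$. There are at most $4^r$ Dyck paths of length $2r$, so by Kim's count one of them, $\lambda_1$, satisfies
\[
d(\lambda_1/\mu_1)\ge r!/4^r\ge(s/22)^r .
\]
Form $\lambda$ and $\mu$ by repeating each letter of $\lambda_1$ and $\mu_1$ exactly $k$ times, with $k$ letters in each block. These words are standard. The type of a nonstandard word is a shorter word, so \eqref{eq:signed} gives $N_{\lambda,\mu}=d(\lambda/\mu)$. It remains to show that $d(\lambda/\mu)\ge d(\lambda_1/\mu_1)^k$.

Apply \eqref{eq:main} to $\mu$ in a disk with $2n$ nodes, and give the same vector to the $k$ nodes of each block. The terms with a chord inside a block vanish. The others stay linearly independent, since their leading monomials are distinct. Hence $d(\lambda/\mu)$ is the coefficient of $\val{\Delta_{\lambda_1}}^k$ when
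\[
m_{\mu_1}^k=\Big(\sum_\nu d(\nu/\mu_1)\val{\Delta_\nu}\Big)^k
\]
is expanded in these terms. Write $[ij]=(x^i)^TJx^j$. Regard an unmatched $D$ as a chord to a vector $(1,0)$ on the far left, and an unmatched $U$ as a chord to a vector $(0,1)$ on the far right. The surviving terms are then the noncrossing products of brackets. Any product of brackets is a nonnegative combination of these, by repeated use of $[ac][bd]=[ab][cd]+[ad][bc]$ for $a<b<c<d$. So the coefficient is at least $d(\lambda_1/\mu_1)^k$.
\end{proof}

\section{Coefficients of laminations}\label{sec:traces}

Suppose that $\Sigma$ is orientable and has no nodes. A flat $\SL_2(\C)$ connection $\Phi$ is specified by its parallel transports $A_1,\dots,A_r$ through the bands from left to right. For a lamination $\lambda$, let $\Tr_\lambda$ be the product of the traces of the monodromies of its loops.

If a bipartite graph is drawn in a multiply connected planar domain, then its Kasteleyn matrix twisted by $\Phi$ satisfies
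\[
\det\tilde K(\Phi)=\sum_\lambda C_\lambda\Tr_\lambda ,
\]
where $C_\lambda$ is the total weight of the double-dimer configurations with lamination $\lambda$, counted with a factor $2$ for each contractible loop \cite{Kloops,DKS}. Problem~6 of \cite{Kproblems} asks how to recover $C_\lambda$ from this polynomial.

Set $g^e=A_eJ$. Then $g^eJ^T=A_e$ and $(g^e)^TJ^T=-A_e^{-1}$. Following each loop of $\Delta_\lambda$ in either direction, we find that
\[
\val{\Delta_\lambda}=\varepsilon_\lambda\Tr_\lambda ,
\]
where the sign $\varepsilon_\lambda$ has a factor $-1$ for each strand traversed leftward and for each chord traversed rightward.

\begin{theorem}\label{thm:extract}
Let $f=\sum_\mu f_\mu m_\mu$ be a polynomial in the entries of the matrices $A_eJ$, with each monomial represented by a word in any way. If $f=\sum_\lambda C_\lambda\Tr_\lambda$ on $\SL_2(\C)^r$, then
\[
C_\lambda=\varepsilon_\lambda\sum_\mu N_{\lambda,\mu}\,f_\mu
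\qquad\text{and}\qquad
\sum_\lambda|C_\lambda|\le\sum_\mu(6r)^{\deg m_\mu}\,|f_\mu| .
\]
\end{theorem}

\begin{proof}
The ring $\cO\otimes\C$ is the coordinate ring of $\SL_2(\C)^r$. Expand each $m_\mu$ by Theorem~\ref{thm:main} and compare coefficients using Lemma~\ref{lem:basis}. The inequality follows from Theorem~\ref{thm:size} with $s=2r$.
\end{proof}

There is no need to reduce $f$ modulo the relations $\det A_e=1$, so the formula applies directly to $f=\det\tilde K(\Phi)$. Basok and Chelkak \cite{BC} obtained exponential estimates for lamination coefficients by way of the Peter--Weyl basis. Here such an estimate is a consequence of the absence of cancellation.

For example, take a disk with three holes, with the bands side by side, and let $\lambda$ have one loop around each hole. Writing the words that have one letter on each foot without bars, we have
\[
C_\lambda=f_{UDUDUD}+f_{UDUUDD}+f_{UUDDUD}+f_{UUDUDD}+2f_{UUUDDD}+\cdots .
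\]
The terms shown form a row of the inverse matrix in \eqref{eq:KW}. The remaining terms come from monomials of degrees $5,7,\dots$, and for these the tautness condition is needed.

\section{Double dimers on surfaces}\label{sec:dimers}

We now allow twisted bands and nodes. Let $G$ be a finite bipartite graph with positive edge weights, embedded in $\Sigma$ so that the nodes are among its vertices. A \textbf{configuration} is a multiset of edges which covers each node once and every other vertex twice. We assume that one exists. Its loops and chains form a diagram, and deleting the trivial loops leaves a lamination.

Let $Z_\lambda$ be the sum, over configurations with lamination $\lambda$, of the product of the edge weights times $2^{\#\text{loops}}$. Suppose that $G$ and the graph $G'$ obtained by deleting the nodes have nonzero dimer partition functions $Z(G)$ and $Z(G')$. The superposition of independent random dimer covers of $G$ and $G'$ then has lamination $\lambda$ with probability
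\[
\Pr(\lambda)=\frac{Z_\lambda}{Z(G)\,Z(G')}
\]
if every arc of $\lambda$ joins nodes of opposite colors, and with probability $0$ otherwise. We shall obtain $Z_\lambda$ from one determinant.

\subsection{Signs}

A trivial loop has weight $2$ in the model and value $-2$ in $\cO$, so we first need a sign which reconciles the two. Let $\tau_e$ be $1$ if band $e$ is twisted and $0$ otherwise. For a word $\mu$, let $b_e\in\{0,1\}$ be the parity of $\tau_en_e$ plus the number of letters in the slots strictly between the feet of $e$. Define
\[
\sgn\mu=(-1)^{a(\mu)+\sum_eb_e\lfloor n_e/2\rfloor}.
\]
The parities of the $n_e$, and hence the $b_e$, are unchanged by isotopy and by deletion of trivial components.

\begin{lemma}\label{lem:sign}
Let $\Delta$ be a diagram in general position consisting of the lamination $\lambda$ and $t$ trivial loops. Suppose that $\Delta\cap R$ consists of $c$ loops and the chords of the Dyck word $\nu$. Then
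\[
2^c\sum_{\mu\leftarrow\nu}(\sgn\mu)\,m_\mu=2^t(\sgn\lambda)\,\val{\Delta_\lambda}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:expand}, the left side is $(-1)^c(\sgn\nu)\val\Delta$, and $\val\Delta=(-2)^t\val{\Delta_\lambda}$. Since $\Delta$ is isotopic to $\Delta_\lambda$ together with $t$ loops inside $R$, it suffices to show that $(-1)^c\sgn\nu$ is an isotopy invariant.

Take any state of nonzero weight, and let $\mu$ be the word that it spells along the top of $R$. The product of its $J$-factors is $(-1)^{c+a(\nu)-a(\mu)}$. So $(-1)^c\sgn\nu$ is this product times $\sgn\mu$.

The only move to check is that of pushing a maximum through a band $e$. Choose a state in which this maximum reads $DU$, and label the new minimum $UD$. The product of the $J$-factors is unchanged, while $\mu$ gains $DU$ at one foot and $UD$ at the other. Among themselves the new letters add $2$ to $a(\mu)$. An old letter adds $1$ if it is between the two insertions, and an even number otherwise. So $a(\mu)$ changes by $b_e$ modulo $2$. Since $\lfloor n_e/2\rfloor$ increases by $1$, the sign $\sgn\mu$ is unchanged.
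\end{proof}

\subsection{A single determinant}

Replacing an edge of weight $w$ by a path with weights $w,1,1$ does not change $Z_\lambda$. So we may assume that $G$ meets the bands only in disjoint edges $pp'$ of weight $1$, each with a black end $p$ on the left foot and a white end $p'$ on the right foot. Deleting these \textbf{band edges} leaves a planar graph $G_0$ in $R$. Its \textbf{terminals} are the nodes and the ends of the band edges, ordered from left to right.

Consider the matchings of $G_0$ which cover all vertices other than terminals. To each one associate the set $I$ of covered black terminals and uncovered white terminals. These sets have a common size $k$. Let $B_I$ be the total weight of the matchings with a given $I$. By Kasteleyn's theorem with boundary \cite{Speyer}, the $B_I$ are the maximal minors of a matrix with $k$ rows and with a column $B_p$ for each terminal $p$. Since a configuration exists, there are $2k$ terminals. Put
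\[
y_{pU}=(B_p,0)\quad\text{and}\quad y_{pD}=(0,B_p)\qquad\text{in }\C^{2k}.
\]

Fix a lamination $\lambda$, and let the $b_e$ be those of $\lambda$. For an edge $pp'$ of band $e$, let $\kappa_p$ be the number of left ends of band edges strictly between $p$ and $p'$, and put
\[
\theta_p=(-1)^{\kappa_p}\,(\sqrt{-1})^{\,b_e+\tau_e}.
\]
Let $K$ be the $2k\times2k$ matrix with a column $x^i_Uy_{iU}+x^i_Dy_{iD}$ for each node $i$, and with the two columns
\[
y_{pU}-\theta_p\big(g^e_{DU}\,y_{p'U}+g^e_{DD}\,y_{p'D}\big),\qquad
y_{pD}+\theta_p\big(g^e_{UU}\,y_{p'U}+g^e_{UD}\,y_{p'D}\big)
\]
for each band edge. It depends on $\lambda$ only through the parities of the $n_e(\lambda)$.

\begin{theorem}\label{thm:dimer}
Write $\det K=\sum_\mu f_\mu m_\mu$. If $\lambda$ has $\ell$ loops, then
\[
Z_\lambda=2^\ell\,\Big|\sum_\mu N_{\lambda,\mu}\,f_\mu\Big| .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, the sum is the coefficient of $\val{\Delta_\lambda}$ in the image of $\det K$ in $\cO\otimes\C$. Only words with $n_e\equiv n_e(\lambda)\pmod 2$ for all $e$ contribute to it, so we consider only these. Below, $\equiv$ means congruence modulo $2$ up to an additive constant which is the same for all such terms.

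The exterior product of the two columns of a band edge is
\[
y_{pU}\wedge y_{pD}+\theta_p\sum_{a,b}g^e_{ab}\;y_{pa}\wedge y_{p'b}+(-1)^{b_e}\,y_{p'U}\wedge y_{p'D},
\]
since $\theta_p^2\det g^e=(-1)^{b_e}$. We regard the edge as unused, single, or doubled in the three respective terms. A term in the expansion of $\det K$ chooses one of these for each band edge, and a letter for each node and each end of a single edge. The letters form a word $\mu$.

For $a\in\{U,D\}$, let $I_a$ be the set of terminals $p$ for which $y_{pa}$ was chosen. The term vanishes unless $|I_U|=|I_D|=k$, and it is then $B_{I_U}B_{I_D}m_\mu$ times a fourth root of unity. We claim that this root of unity is a constant times $\sgn\mu$. Let $2n$ be the length of $\mu$, let $d_e$ be the number of doubled edges in band $e$, and put $h_e=\lfloor n_e/2\rfloor$. There are three contributions to the exponent of $-1$.

First, the scalar coefficients contribute
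\[
E_1\equiv\sum_{pp'\text{ single}}\kappa_p+\sum_e\big((b_e+\tau_e)h_e+b_ed_e\big).
\]

Second, we sort the chosen vectors by position, keeping $y_{pU}$ before $y_{pD}$. The pairs $y_{pU}\wedge y_{pD}$ move freely. Up to a constant, the exponent is the number of interlaced pairs of single edges, plus the number of pairs consisting of a single edge and a node between its ends. The parities of the $n_e$ determine all of these counts modulo $2$, except for the $\binom{n_e}2$ interlaced pairs within a twisted band. So
\[
E_2\equiv\sum_e\tau_eh_e .
\]

Third, we move the vectors $y_{pU}$ in front of the vectors $y_{pD}$. Let $P=I_U\cap I_D$, which has size $k-n$, and let $\rho(p)$ be the number of letters of $\mu$ strictly to the left of $p$. Counting the pairs in which an element of $I_D$ precedes an element of $I_U$ gives
\[
E_3\equiv n^2-a(\mu)+\binom{k-n}2+\sum_{p\in P}\big(n+\rho(p)\big)
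\equiv a(\mu)+\sum_eh_e+\sum_{p\in P}\rho(p),
\]
because $n-2\sum_eh_e$ is constant. The set $P$ consists of the left ends of the unused edges and the right ends of the doubled edges. For a doubled edge, $\rho(p')-\rho(p)$ has parity $b_e$. The sum of $\rho$ over the left ends of all band edges is $\equiv\sum_{\text{single}}\kappa_p$, as one sees by counting the left ends that follow each letter. Its sum over the left ends of the single edges is $\equiv\sum_e\binom{n_e}2\equiv\sum_eh_e$. Therefore
\[
E_3\equiv a(\mu)+\sum_{pp'\text{ single}}\kappa_p+\sum_eb_ed_e .
\]
Altogether $E_1+E_2+E_3\equiv a(\mu)+\sum_eb_eh_e$, which proves the claim.

The product $B_{I_U}B_{I_D}$ counts ordered pairs of matchings of $G_0$ which, with the chosen band edges, form a configuration. Orient the first matching from black to white and the second from white to black. This orients every loop and chord of the configuration inside $R$, with each chord running from a $U$ to a $D$, and every choice of orientations occurs once. So a configuration with $c$ loops inside $R$ and with Dyck word $\nu$ is counted $2^c$ times for each $\mu\leftarrow\nu$.

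By Lemma~\ref{lem:sign}, its contribution is a constant fourth root of unity times its edge weight times $2^t(\sgn\lambda')\val{\Delta_{\lambda'}}$, where $\lambda'$ is its lamination and $t$ is its number of trivial loops. The coefficient of $\val{\Delta_\lambda}$ therefore has absolute value $2^{-\ell}Z_\lambda$.
\end{proof}

For example, let $G$ be a cycle of length two around an annulus, with one band edge and one edge of weight $w$ in $R$. Then $B_p=w$ and $B_{p'}=1$, and
\[
\det K=\det\begin{bmatrix}w-g_{DU}&g_{UU}\\-g_{DD}&w+g_{UD}\end{bmatrix}=w^2+1+wz .
\]
So the empty lamination has weight $w^2+1$ and the core loop has weight $2w$.

Theorem~\ref{thm:dimer} also covers a graph on a closed surface. Remove a small disk that misses the graph, and add up the $Z_\lambda$ over the laminations that become the desired one when the disk is restored and contractible loops are discarded. We do not treat the corresponding question for $\SL_3$ connections \cite[Problem~7]{Kproblems}.

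\end{document}
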